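\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathcal]{euscript}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
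\newcommand{\shv}{\mathcal{S}\mathsf{hv}}
\newcommand{\Fun}{\mathcal{F}\mathsf{un}}
\newcommand{\Kan}{\mathcal{K}\mathsf{an}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\broken}{\mathsf{Broken}}
\newcommand{\ram}{\mathsf{Ram}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\para}{\circlearrowleft}
\newcommand{\op}{\mathrm{op}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\surj}{\mathrm{surj}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\un}{\underline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Homeo}{Homeo}

\title{Cyclic objects and ramified broken cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that cyclic objects, degeneracy maps included, are the sheaves on a moduli stack of circles with $\RR$-action. The stack is obtained from Tanaka's stack of broken cycles by dropping one axiom, so that fixed points may collide. Restriction to Tanaka's stack forgets the degeneracies. Both there and on the new stack, the coefficients may lie in any presentable $\infty$-category.

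The same holds for the paracyclic category and for every planar crossed simplicial group, and the fixed set may be allowed to be any non-empty proper closed subset of the circle. We also prove that no finite-dimensional Lie groupoid has cyclic sets as its category of sheaves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A cyclic object has three kinds of structure maps: rotations, faces, and degeneracies. All three are present in the examples that motivate the notion, such as the cyclic bar construction of a unital algebra~\cite{connes} and the s-dot construction of a 2-periodic stable $\infty$-category~\cite{lurie-rotation}.

Tanaka~\cite{tanaka} found a moduli-theoretic origin for the first two. A {\em broken cycle} is a circle with an $\RR$-action that flows in one direction and has a finite, non-empty set of fixed points. Building on the theory of broken lines of Lurie and Tanaka~\cite{broken}, he introduced a stack $\broken_{\cyc}$ of families of broken cycles and proved that
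\begin{equation}\label{eqn:tanaka}
\shv(\broken_{\cyc};\cD)\simeq \Fun((\Delta_{\cyc}^{\inj})^{\op},\cD)
\end{equation}
for every compactly generated $\infty$-category $\cD$. Here $\Delta_{\cyc}$ is Connes's cyclic category and $\Delta_{\cyc}^{\inj}$ is its subcategory of injections. So the right side consists of {\em semi}cyclic objects, which have no degeneracies.

One axiom is responsible for their absence. In a family of broken cycles, the fixed locus is required to be unramified over the base: a fixed point may disappear, but it may not split in two. We let
\[
\ram_{\cyc}
\]
be the stack obtained by deleting this axiom and changing nothing else (Definition~\ref{defn:ram}). We call it the stack of {\em ramified} broken cycles. Here is our main result.

\begin{theorem}\label{thm:cyclic}
For every presentable $\infty$-category $\cD$, there is a commutative diagram
\[
\xymatrix{
\shv(\ram_{\cyc};\cD)\ar[r]^-{\sim}\ar[d] & \Fun(\Delta_{\cyc}^{\op},\cD)\ar[d]\\
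\shv(\broken_{\cyc};\cD)\ar[r]^-{\sim} & \Fun((\Delta_{\cyc}^{\inj})^{\op},\cD)
}
\]
in which the horizontal arrows are equivalences and the vertical arrows are the restriction functors.
\end{theorem}

In words, sheaves on $\ram_{\cyc}$ are cyclic objects, and extending a sheaf from $\broken_{\cyc}$ to $\ram_{\cyc}$ amounts to equipping a semicyclic object with degeneracies. The bottom row is \eqref{eqn:tanaka} without compact generation. Our proof does not use \eqref{eqn:tanaka}.

Neither the orientation of the circle nor the finiteness of the fixed set is essential. We may replace the group of orientation-preserving homeomorphisms by any covering $\GG$ of an open subgroup of $\Homeo(S^1)$. The resulting categories $\Delta_\GG$ (Definition~\ref{defn:DeltaG}) include the paracyclic, $N$-cyclic, dihedral and quaternionic categories. We may also let the fixed set range over any {\em admissible class} $\cZ$ (Definition~\ref{defn:admissible}). The smallest such class consists of the non-empty finite sets, and the largest consists of all non-empty proper closed sets. These choices define stacks $\broken_\GG\to\ram_\GG^\cZ$.

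\begin{theorem}\label{thm:general}
For every $\GG$, every admissible class $\cZ$, and every presentable $\infty$-category $\cD$, there are equivalences
\begin{align*}
\shv(\ram_\GG^\cZ;\cD)&\simeq\Fun(\Delta_\GG^{\op},\cD),\\
\shv(\broken_\GG;\cD)&\simeq\Fun((\Delta_\GG^{\inj})^{\op},\cD)
\end{align*}
which commute with restriction. In particular, paracyclic objects are the sheaves on the stack $\ram_\para$ of ramified broken paracycles.
\end{theorem}

The range of fixed sets cannot be enlarged: the first equivalence fails as soon as the fixed set is allowed to be empty or to be the whole circle (Proposition~\ref{prop:sharp}).

The stack of broken lines is a Lie groupoid with corners~\cite{broken}, and the proof of \eqref{eqn:tanaka} in~\cite{tanaka} uses finite-dimensional charts. Our presentation of $\ram_{\cyc}$ is infinite-dimensional. One might hope that some other stack, of the finite-dimensional kind, would also encode cyclic objects. We show that no Lie groupoid does.

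\begin{theorem}\label{thm:nogo}
Let $\cY$ be the stack presented by a finite-dimensional Lie groupoid with corners, or by the restriction of one to an invariant subspace of its objects. Then $\shv(\cY;\Set)$ is not equivalent to the category of cyclic sets.
\end{theorem}

\subsection{Motivation from algebra, and earlier work}
The introduction of~\cite{tanaka} contrasts two ways of drawing algebraic operations, by colliding points and by removing them. Each sees half of the cyclic category. Removal is modeled by $\broken_{\cyc}$. Collision is modeled by the Ran space of the circle, whose relation to half of the paracyclic category is discussed in~\cite[\S2]{dks}. The stack $\ram_{\cyc}$ allows both at once.

That the two operations together generate the paracyclic category is known. For instance, the category of disk-refinements of the circle in~\cite{afmr} is generated by disappearances and anticollisions of points, and is the paracyclic category. There the non-invertible morphisms are part of the definition. In contrast, $\ram_{\cyc}$ is a stack of groupoids, and the non-invertible morphisms come out of its topology.

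Set-valued cyclic objects have also been studied as a topos. Moerdijk~\cite{moerdijk-cyclic} showed that this topos classifies ``abstract circles,'' and a general theorem of Butz and Moerdijk~\cite{butz-moerdijk} represents it by some topological groupoid. The content of Theorem~\ref{thm:cyclic} is that the natural moduli problem of flows does the job, and does so for higher-categorical coefficients.

\begin{warning}
The proofs in~\cite{broken,tanaka} rely on stratifications. Exit path methods have since been extended to stratified stacks and to wider classes of coefficients, including compactly assembled ones, by Haine, Porta and Teyssier~\cite{hpt}. But an exit path category in their sense has a conservative functor to a poset, and $\Delta_{\cyc}$ has none. Correspondingly, $\ram_{\cyc}$ has no non-trivial stratification (Proposition~\ref{prop:sharp}). The number of fixed points is not semicontinuous in either direction.
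\end{warning}

\subsection{Informal description of the stacks and their sheaves}
The stacks $\broken_{\cyc}$ and $\ram_{\cyc}$ have the same points, and differ only in which families they allow. The stalk of a sheaf at a cycle with $n+1$ fixed points is the $n$th term of the corresponding cyclic object. The structure maps can be seen in one-parameter families.

\begin{example}
For $s\in[0,1/2]$, consider the flows of the vector fields
\[
\sin^2(\pi x)\,(\cos^2(\pi x)+s)\,\partial_x
\qquad\text{and}\qquad
\sin^2(\pi x)\,\sin^2(\pi(x-s))\,\partial_x
\]
on $\RR/\ZZ$. The first has two fixed points when $s=0$ and one when $s>0$. It is unramified, and passing from $s=0$ to $s>0$ gives a face map. The second has fixed set $\{0,s\}$, so it is ramified at $s=0$, and it gives a degeneracy map.
\end{example}

\subsection{Proof outline}
We record a flow by the time it takes to travel between two points. This is the translation distance of~\cite{tanaka}, which we call a {\em clock}. Clocks form a space on which $\GG$ acts, and our stacks are the quotients.

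The {\em open orbits} of a family, as opposed to its fixed points, form a sheaf on the base whether or not the family is ramified. This gives an adjunction between diagrams indexed by $\Delta_\GG$ and sheaves on the stack. Two geometric facts show that it is an equivalence. First, the space of clocks has a basis of ``boxes'' that are assembled from convex sets. This makes the right adjoint conservative. Second, clocks can be added, and this allows a version of the Alexander trick that concentrates many fixed points into one. This makes the left adjoint fully faithful.

The ramified and unramified cases are treated together. We never test an equivalence of $\cD$-valued sheaves on stalks, and so we need neither compact generation nor hypercompleteness.

\subsection{Conventions}
Stacks are stacks of groupoids on the site of topological spaces with open covers. We write $\Kan$ for the $\infty$-category of Kan complexes. We put $S^1=\RR/\ZZ$, and $\wt K\subset\RR$ denotes the preimage of $K\subset S^1$. Groups of homeomorphisms have the compact-open topology, and $\pi_0$ refers to path components.

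\section{The cyclic category and its relatives}

Let $\GG_{\cyc}$ be the group of orientation-preserving homeomorphisms of $S^1$. Let $\GG_\para$ be the group of increasing homeomorphisms $g$ of $\RR$ with $g(x+1)=g(x)+1$. It is a convex set of functions, and $\GG_\para\to\GG_\para/\ZZ=\GG_{\cyc}$ is the universal cover.

\begin{defn}
A {\em structure group} is a topological group $\GG$ with a homomorphism $\GG\to\Homeo(S^1)$ that is a covering map onto an open subgroup.
\end{defn}

\begin{remark}\label{rem:cover}
A structure group is locally path-connected. By covering theory it receives a homomorphism $\GG_\para\to\GG$ over $\Homeo(S^1)$. This is a covering map onto the identity component, and its kernel consists of integer translations. We use it to regard elements of $\GG_\para$ as elements of $\GG$.
\end{remark}

The following model is due to Dyckerhoff and Kapranov~\cite[Definition~II.12]{dk}.

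\begin{defn}\label{defn:DeltaG}
An {\em arc system} is a non-empty subset $A\subsetneq S^1$ that is a finite disjoint union of closed arcs of positive length. The components of its complement are its {\em gaps}. The category $\Delta_\GG$ has arc systems as objects, and
\[
\hom(A,B)=\pi_0\{g\in\GG: g(A)\subset B\},
\]
with composition given by multiplication. The subcategories $\Delta_\GG^{\surj}$ and $\Delta_\GG^{\inj}$ consist of the morphisms that are surjective, respectively injective, on sets of arcs.
\end{defn}

\begin{example}\label{ex:standard}
The components of $\wt A$ form an ordered set with a $\ZZ$-action. It is a parasimplex in the sense of~\cite[\S2]{tanaka}, and every parasimplex arises this way. An element $g\in\GG_\para$ with $g(\wt A)\subset\wt B$ induces a weakly order-preserving equivariant map on components. This map is locally constant in $g$, and each such map is induced by a non-empty convex set of elements $g$. So $\Delta_{\GG_\para}$ is equivalent to the paracyclic category. Dividing by $\ZZ$ shows that $\Delta_{\GG_{\cyc}}\simeq\Delta_{\cyc}$.

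Likewise $\GG_\para/N\ZZ$ gives the $N$-cyclic category and $\Homeo(S^1)$ gives the dihedral category. Every planar crossed simplicial group is of the form $\Delta_\GG$ by~\cite[Theorem~II.13]{dk}. We need that theorem only to name the examples.
\end{example}

\begin{prop}\label{prop:duality}
There is an isomorphism $\Delta_\GG\cong\Delta_\GG^{\op}$ which restricts to $\Delta_\GG^{\surj}\cong(\Delta_\GG^{\inj})^{\op}$.
\end{prop}

\begin{proof}
Send $A$ to the closure $A'$ of its complement, and $g$ to $g^{-1}$. We have $A''=A$, and $g(A)\subset B$ if and only if $g^{-1}(B')\subset A'$. Moreover $g(A)$ meets every arc of $B$ if and only if no two gaps of $B$ lie in the same gap of $g(A)$.
\end{proof}

\section{Ramified broken cycles}

\subsection{Families}
A continuous $\RR$-action on $S^1$ lifts uniquely to an action $\varphi$ on $\RR$, which commutes with integer translations. We call it a {\em directed flow} if $\varphi_t(x)\geq x$ for all $x$ and all $t\geq0$. From now on, {\em orbit} means the orbit of a non-fixed point. The orbits of a directed flow are the components of the complement of the fixed set.

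\begin{defn}\label{defn:ram}
A {\em family of ramified broken cycles} over a topological space $S$ is a locally trivial bundle of oriented circles over $S$ with a continuous fiberwise $\RR$-action. We require that on each fiber the action is directed and has a finite, non-empty fixed set. These families and their equivariant isomorphisms form the stack $\ram_{\cyc}$.

The stack $\ram_\para$ is defined in the same way from bundles with a fiberwise action of $\ZZ\times\RR$. Locally they are $\ZZ$-equivariantly isomorphic to $S\times\RR$, and the quotient by $\ZZ$ is a family of ramified broken cycles with the orientation of $\RR/\ZZ$.
\end{defn}

\begin{defn}
A family of ramified broken cycles is {\em unramified} if, locally on $S$, its fixed locus is a finite disjoint union of closed subsets, each of which maps to $S$ by a closed embedding.
\end{defn}

The unramified families form Tanaka's stack $\broken_{\cyc}$ \cite[\S10.2]{tanaka}. The families that are unramified modulo $\ZZ$ form his stack $\broken_\para$ \cite[\S7]{tanaka}.

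\subsection{Clocks}

\begin{defn}
A {\em clock} is a continuous function
\[
d:\{(a,b)\in\RR^2: a<b\}\to(0,\infty]
\]
such that $d(a,c)=d(a,b)+d(b,c)$ for $a<b<c$, and $d(a+1,b+1)=d(a,b)$. We call $d(a,b)$ the {\em length} of $[a,b]$. Let $X$ be the space of clocks, with the topology of pointwise convergence.
\end{defn}

\begin{lemma}\label{lem:clocks}
\begin{enumerate}
\item The function $(d,a,b)\mapsto d(a,b)$ is jointly continuous.
\item The formula $d(a,b)=\sup\{t\geq0:\varphi_t(a)<b\}$ is a bijection from directed flows to clocks. We have $d(a,b)=\infty$ if and only if $[a,b]$ contains a fixed point.
\item A family of directed flows indexed by a space $S$ is jointly continuous if and only if the corresponding map $S\to X$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $d(a,b)>t$, and choose $a<a'<b'<b$ with $d(a',b')>t$. For $(d_1,a_1,b_1)$ near $(d,a,b)$ we have $d_1(a_1,b_1)\geq d_1(a',b')>t$. The condition $d(a,b)<t$ is open by the same argument with a larger interval.

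(2) and (3). For a directed flow $\varphi$ and a non-fixed point $a$, the map $t\mapsto\varphi_t(a)$ is an increasing homeomorphism onto the orbit of $a$. It follows that $d$ is additive and periodic, that it is infinite exactly when claimed, and that
\begin{equation}\label{eqn:clock-flow}
d(a,b)>t\iff\varphi_t(a)<b,\qquad d(a,b)<t\iff\varphi_t(a)>b
\end{equation}
for $a<b$ and $t\geq0$. Thus $d$ is continuous, it determines $\varphi$, and it depends continuously on $\varphi$ in a family.

Conversely, let $d$ be a clock. Let $\wt Z$ be the closed set of those $x$ such that $d(a,b)=\infty$ whenever $a<x<b$. If $[a,b]$ misses $\wt Z$, its length is finite by compactness. If its length is finite, then so is that of a slightly larger interval, so $[a,b]$ misses $\wt Z$. On each component $O$ of $\RR\setminus\wt Z$ there is therefore a continuous increasing function $\tau:O\to\RR$ with $d(a,b)=\tau(b)-\tau(a)$. It is onto, by continuity of $d$ at the endpoints of $O$, or by periodicity if $O=\RR$. Let $\varphi$ act by translation in the coordinates $\tau$, and trivially on $\wt Z$. Then \eqref{eqn:clock-flow} holds.

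It remains to see that $\varphi_t(a)$ is continuous in $(d,t,a)$. Fix $b$, and let $t\geq0$. The condition $\varphi_t(a)<b$ says that $a<b$ and $d(a,b)>t$. The condition $\varphi_t(a)>b$ says that $a>b$, or that $d(a,b')<t$ for some $b'>\max(a,b)$. Both are open by (1). For $t\leq 0$, use that $\varphi_t$ is the inverse of the increasing map $\varphi_{-t}$.
\end{proof}

\begin{notation}
We write $Z(d)\subset S^1$ for the fixed set of the flow of $d$. The group $\Homeo(S^1)$ acts on $X$: the length of an interval for $g^{-1}d$ is the length for $d$ of its image under a lift of $g$. The action is continuous by Lemma~\ref{lem:clocks}(1), and $Z(gd)=g(Z(d))$.
\end{notation}

\subsection{A presentation of the stacks}

\begin{defn}\label{defn:admissible}
An {\em admissible class} is a collection $\cZ$ of non-empty proper closed subsets of $S^1$ that is stable under homeomorphisms and contains all non-empty finite sets. Let $X_\cZ\subset X$ be the subspace of clocks with $Z(d)\in\cZ$. For the class of non-empty finite sets we write $X_{\fin}$.
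\end{defn}

For an arc system $A$, let $V_A\subset X_{\fin}$ be the set of clocks with no fixed point in $A$ and at most one in each gap. Equivalently, $A$ misses $Z(d)$ and meets every orbit. These sets cover $X_{\fin}$. Let $X_{\unr}$ be the set $X_{\fin}$ with the topology generated by its given topology and the sets $V_A$.

\begin{lemma}\label{lem:unr}
A continuous map $f:S\to X_{\fin}$ defines an unramified family if and only if it is continuous as a map to $X_{\unr}$. This is always so if $f(S)\subset V_A$.
\end{lemma}

\begin{proof}
The fixed locus is closed in $S\times S^1$, and the projection to $S$ is a closed map. Suppose $f(S)\subset V_A$. Then the part of the fixed locus lying in any one gap is closed and maps injectively to $S$, hence by a closed embedding. So the family is unramified. As the $V_A$ are an open cover of $X_{\unr}$, every continuous map to $X_{\unr}$ defines an unramified family.

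Conversely, suppose the family is unramified and $f(s)\in V_A$. Shrink $S$ around $s$ so that the fixed locus misses $S\times A$ and is a finite disjoint union of closed sets $K_\alpha$ that inject into $S$. The part of $K_\alpha$ in a given gap is closed. Shrinking again, we may assume that each such part is empty or meets the fiber over $s$. Then each gap meets at most one $K_\alpha$, so $f(S)\subset V_A$.
\end{proof}

\begin{remark}\label{rem:VA}
The lemma has two consequences. The set $V_A$ inherits the same topology from $X$ as from $X_{\unr}$. And $\Homeo(S^1)$ acts continuously on $X_{\unr}$, because being unramified is preserved by pullback and by fiberwise homeomorphisms.
\end{remark}

\begin{defn}
For a structure group $\GG$ and an admissible class $\cZ$, we define the quotient stacks
\[
\ram_\GG^\cZ=[X_\cZ/\GG],\qquad\broken_\GG=[X_{\unr}/\GG].
\]
The continuous map $X_{\unr}\to X_\cZ$ induces a map $\broken_\GG\to\ram_\GG^\cZ$.
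\end{defn}

\begin{prop}\label{prop:presentation}
Let $\cZ$ be the class of non-empty finite sets. For $\GG=\GG_{\cyc}$ the map above is $\broken_{\cyc}\to\ram_{\cyc}$, and for $\GG=\GG_\para$ it is $\broken_\para\to\ram_\para$.
\end{prop}

\begin{proof}
A bundle as in Definition~\ref{defn:ram}, without its $\RR$-action, is the same as a principal $\GG$-bundle, namely the bundle of trivializations of its fibers. By Lemma~\ref{lem:clocks}, the $\RR$-action is the same as an equivariant continuous map from this principal bundle to $X_{\fin}$. Now apply Lemma~\ref{lem:unr}.
\end{proof}

\section{A review of sheaves on stacks}

Fix a presentable $\infty$-category $\cD$. For a space $S$, let $\shv(S)$ be the $\infty$-topos of $\Kan$-valued sheaves. We do not hypercomplete. The $\infty$-category $\shv(S;\cD)$ of $\cD$-valued sheaves is that of limit-preserving functors $\shv(S)^{\op}\to\cD$, and so is equivalent to $\shv(S)\otimes\cD$ \cite[Proposition~4.8.1.17]{ha}. Pullback is obtained by tensoring with $\cD$ and is left adjoint to pushforward. We write $\un{K}$ for the constant sheaf with value $K$.

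For a stack $\cB$, a sheaf is a compatible system of sheaves on the spaces over $\cB$:
\[
\shv(\cB;\cD)=\varprojlim_{S\to\cB}\shv(S;\cD).
\]
For a stack $\cY$ over $\cB$ we put $\Gamma(\cY,\cF)=\varprojlim_{S\to\cY}\Gamma(S,\cF)$, omitting pullbacks from the notation. Both constructions satisfy descent for open covers. So both limits may be computed on the \v{C}ech nerve of a {\em cover}, meaning a map from a space to which every other such map lifts locally.

The next two lemmas are forms of homotopy invariance. We include proofs because $S$ and $\cD$ are arbitrary. Let $\Sigma=\{0,1\}$ be the Sierpi\'nski space with open point $1$. Put $I=[0,1]$, and let $e:I\to\Sigma$ be the map with $e^{-1}(0)=\{0\}$.

\begin{lemma}\label{lem:sierpinski}
For any space $S$ and any $\cF\in\shv(S\times\Sigma;\cD)$, the pullback maps
\[
\Gamma(S\times\{0\},\cF)\longleftarrow\Gamma(S\times\Sigma,\cF)\longrightarrow\Gamma(S\times I,(\id\times e)^*\cF)
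\]
are equivalences. In particular, $\Gamma(S,\cF')\simeq\Gamma(S\times I,\pr^*\cF')$ for every sheaf $\cF'$ on $S$.
\end{lemma}

\begin{proof}
For a locally compact space $K$, such as $I$ or $\Sigma$, we have $\shv(S\times K)\simeq\shv(S)\otimes\shv(K)$ by \cite[Proposition~7.3.1.11]{htt} and \cite[Example~4.8.1.19]{ha}. A sheaf on $\Sigma$ is an arrow $K_0\to K_1$ between its two stalks. So a sheaf on $S\times\Sigma$ is an arrow of sheaves on $S$. Both its pushforward to $S$ and its restriction to $S\times\{0\}$ are the source of the arrow. This gives the first equivalence.

Let $i:\{0\}\to I$ be the inclusion. Then
\[
e^*(K_0\to K_1)\simeq i_*K_0\times_{i_*K_1}\un{K_1},
\]
as one sees by restricting to $\{0\}$ and to $(0,1]$. The constant sheaf $\un{K_1}$ has value $K_1$ on each interval \cite[\S A.2]{ha}. So this sheaf has value $K_0$ on the open intervals of $I$ containing $0$, and $K_1$ on the others. Hence $e^*:\shv(\Sigma)\to\shv(I)$ is fully faithful and preserves limits. It therefore has a left adjoint, and the counit is invertible. This is an adjunction between colimit-preserving functors, so we may tensor it with $\shv(S;\cD)$. We find that $(\id\times e)^*$ is fully faithful, which gives the second equivalence.

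For the last assertion, pull $\cF'$ back to $S\times\Sigma$.
\end{proof}

\begin{defn}
A map of spaces $q:T\to S$ is {\em shrinkable} if it has a section $\sigma$ such that $\sigma q$ is homotopic to $\id_T$ over $S$. It is {\em locally shrinkable} if this holds over each member of an open cover of $S$.
\end{defn}

Both properties are stable under base change. A shrinkable map followed by a locally shrinkable map is locally shrinkable.

\begin{lemma}\label{lem:shrinkable}
Let $\cF$ be a $\cD$-valued sheaf on a space $S$, or on a quotient stack $\cY$.
\begin{enumerate}
\item If $q:T\to S$ is locally shrinkable, then $\Gamma(S,\cF)\to\Gamma(T,\cF)$ is an equivalence.
\item Let $U\to\cY$ be a map from a space whose base change along some cover of $\cY$ is locally shrinkable. Then $\Gamma(\cY,\cF)\to\Gamma(U,\cF)$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to show that $\cF\to q_*q^*\cF$ is an equivalence. This is local on $S$, so we may assume $q$ is shrinkable. By Lemma~\ref{lem:sierpinski}, maps that are homotopic over $S$ induce homotopic maps on sections of $\cF$. So over each open subset of $S$, pullback along $\sigma$ is inverse to pullback along $q$.

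(2) The base change of $U\to\cY$ to any space is locally shrinkable. So $U\to\cY$ is a cover, and the face maps of its \v{C}ech nerve $U_\bullet$ are locally shrinkable. By (1), all maps in the cosimplicial object $\Gamma(U_\bullet,\cF)$ are equivalences. Its limit $\Gamma(\cY,\cF)$ is therefore $\Gamma(U,\cF)$.
\end{proof}

\section{Local models}

Fix a structure group $\GG$. In this section and the next we treat two cases at once, with the following notation.
\begin{itemize}
\item {\em The ramified case.} We put $Y=X_\cZ$ and $\Lambda=\Delta_\GG$. For an arc system $A$, we put $Y_A=\{d\in Y: Z(d)\cap A=\emptyset\}$.
\item {\em The unramified case.} We put $Y=X_{\unr}$, $\Lambda=\Delta_\GG^{\surj}$, and $Y_A=V_A$.
\end{itemize}
In both cases $\cB=[Y/\GG]$, and the sets $Y_A$ form an open cover of $Y$. Each $Y_A$ has the subspace topology from $X$ (Remark~\ref{rem:VA}). Whether a clock lies in $Y_A$ depends only on its fixed set.

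We will attach to $A$ a stack $\cB^A$ over $\cB$, and then show that its sections can be computed on many small open subsets of $Y$.

\subsection{The stacks $\cB^A$}

\begin{construction}\label{con:PA}
Consider the open set
\[
W_A=\{(d,g)\in Y\times\GG: g^{-1}d\in Y_A\}.
\]
Thus $(d,g)\in W_A$ if $g(A)$ misses $Z(d)$ and, in the unramified case, meets every orbit. Let $P_A$ be the quotient of $W_A$ that collapses each path component of each fiber over $Y$. We write $[d,g]$ for its points.

The group $\GG$ is locally path-connected, and by compactness a path in the fiber over $d$ also lies in all nearby fibers. It follows that $W_A\to P_A$ is open, and that $P_A\to Y$ is a local homeomorphism with local sections $d\mapsto[d,g]$. The group acts continuously by $h[d,g]=[hd,hg]$. So $P_A$ is a sheaf of sets on $\cB$, and we put
\[
\cB^A=[P_A/\GG].
\]
If $k\in\GG$ represents a morphism $B\to A$ of $\Lambda$, then $(d,g)\mapsto(d,gk)$ maps $W_A$ to $W_B$. The induced map $P_A\to P_B$ depends only on the morphism. Hence $A\mapsto P_A$ is a functor on $\Lambda^{\op}$.

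Finally, $d\mapsto[d,1]$ defines a map $Y_A\to\cB^A$. It is a cover, since the translates of the open set $\{[d,1]:d\in Y_A\}$ cover $P_A$.
\end{construction}

\begin{remark}
For $\GG=\GG_\para$, a point of $P_A$ is a clock together with an equivariant order-preserving assignment of an orbit to each arc of $\wt A$. It is an $I$-section in the style of~\cite{tanaka}, where now $I$ is the set of arcs, remembered only up to the orbits in which it lands. In the ramified case it need not reach every orbit.
\end{remark}

\subsection{Boxes}

\begin{defn}
A {\em subdivision} is a strictly increasing sequence $a=(a_i)_{i\in\ZZ}$ with $a_{i+m}=a_i+1$ for some $m\geq1$. A {\em box} for $a$ is an $m$-periodic sequence $J=(J_i)$ of intervals, each of one of two forms:
\[
J_i=(l_i,u_i)\quad\text{(\emph{short})},\qquad J_i=(l_i,\infty]\quad\text{(\emph{long})},
\]
where $0\leq l_i<\infty$ and $l_i<u_i\leq\infty$. We put
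\[
U_J=\{d\in X: d(a_i,a_{i+1})\in J_i\text{ for all }i\}.
\]
The box is {\em mixed} if both forms occur. In that case the intervals $[a_i,a_{i+1}]$ with $J_i$ short project to an arc system $A(J)$, and we put
\[
Y_J=Y_{A(J)}\cap U_J.
\]
\end{defn}

\begin{example}\label{ex:YA}
Each $Y_A$ is of the form $Y_J$. Subdivide at the endpoints of the arcs of $\wt A$, and take $J_i=(0,\infty)$ on the arcs and $J_i=(0,\infty]$ on the gaps.
\end{example}

\begin{theorem}\label{thm:box}
Let $J$ be a mixed box and $A=A(J)$. For every $\cF\in\shv(\cB;\cD)$, restriction along $Y_J\subset Y_A\to\cB^A$ is an equivalence
\[
\Gamma(\cB^A,\cF)\xrightarrow{\ \sim\ }\Gamma(Y_J,\cF).
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:box}}
Let $T=Y_A\times_{\cB^A}Y_J$. By Lemma~\ref{lem:shrinkable}, it suffices to show that $T\to Y_A$ is locally shrinkable. Explicitly, $T$ is the space of pairs $(d,g)\in Y_A\times\GG$ such that $g^{-1}d\in Y_J$ and $g$ lies in the path component of $1$ in the fiber $(W_A)_d$. Below, $\varphi$ is the flow of $d$.

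\medskip\noindent{\em Step 0: Reduction to $\GG_\para$.}
Let $C\subset Y_A\times\GG_\para$ be the set of pairs $(d,g)$ such that $x$ and $g(x)$ lie in the same orbit for every $x\in\wt A$. This says that the convex hull of $K\cup g(K)$ has finite length for each arc $K$ of $\wt A$, so $C$ is open.

Each fiber $C_d$ is convex, contains $1$, and maps into $(W_A)_d$. It is open and closed in the preimage of $(W_A)_d$, because on that preimage the orbit containing $g(K)$ is a locally constant function of $g$. By path lifting (Remark~\ref{rem:cover}), $C_d$ maps onto the path component of $1$ in $(W_A)_d$. It does so injectively: since $Z(d)\neq\emptyset$, no orbit contains two points that differ by a non-zero integer. As $\GG_\para\to\GG$ is an open map, we obtain a homeomorphism
\[
T\cong\{(d,g)\in C: d(g(a_i),g(a_{i+1}))\in J_i\text{ for all }i\}.
\]

\medskip\noindent{\em Step 1: Remembering only the points $g(a_i)$.}
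Let $T_1$ be the space of pairs $(d,(x_i)_{i\in\ZZ})$ with $d\in Y_A$ such that
\[
x_i<x_{i+1},\qquad x_{i+m}=x_i+1,\qquad d(x_i,x_{i+1})\in J_i,
\]
and such that $x_i$ lies in the orbit of $a_i$ whenever $a_i\in\wt A$. Orbits are intervals, so a pair $(d,g)\in Y_A\times\GG_\para$ lies in $T$ if and only if $(d,(g(a_i)))$ lies in $T_1$. The map $T\to T_1$ is shrinkable. Piecewise linear interpolation gives a section, and the straight-line homotopy in $g$ preserves the values $g(a_i)$.

\medskip\noindent{\em Step 2: Forgetting the points inside the gaps.}
Let $(a_p,a_q)$ be a gap of $\wt A$, so that $J_p,\dots,J_{q-1}$ are long. Put $L=l_p+\dots+l_{q-1}$. By \eqref{eqn:clock-flow}, the conditions that this gap imposes are $\varphi_{l_i}(x_i)<x_{i+1}$ for $p\leq i<q$. In the coordinates $y_i=\varphi_{-(l_p+\dots+l_{i-1})}(x_i)$ they become
\[
x_p=y_p<y_{p+1}<\dots<y_q=\varphi_{-L}(x_q).
\]
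Let $T_2$ be the space of pairs $(d,(x_i)_{a_i\in\wt A})$ that satisfy the conditions of Step~1 on the arcs, and satisfy $\varphi_L(x_p)<x_q$ for each gap. The forgetful map $T_1\to T_2$ is shrinkable. Spacing the $y_i$ equally gives a section, and we use the straight-line homotopy in the $y_i$.

\medskip\noindent{\em Step 3: Time coordinates.}
For $a_i\in\wt A$, write $x_i=\varphi_{t_i}(a_i)$, with $t_{i+m}=t_i$. The number $t_i$ depends continuously on $(d,x_i)$. Indeed it is locally given by $d(w,x_i)-d(w,a_i)$, where $w$ is a point of the same orbit to the left of both. So $T_2$ is homeomorphic to the subset of $Y_A\times\RR^k$, for some $k$, defined by
\begin{align*}
d(a_i,a_{i+1})+t_{i+1}-t_i&\in J_i&&\text{for each short }J_i,\\
d(a_p,a_q)+t_q-t_p&>L&&\text{for each gap }(a_p,a_q).
\end{align*}
The second condition is vacuous when $d(a_p,a_q)=\infty$. This is as it should be, for then a fixed point separates the orbits of $a_p$ and $a_q$.

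This subset is open and has convex fibers over $Y_A$. The fibers are non-empty. Indeed, modulo periodicity the conditions constrain the differences of consecutive coordinates around a cycle, and at least one gap contains a fixed point and imposes no condition. The remaining differences may then be chosen independently.

A point $t$ in one fiber lies in all nearby fibers, by openness. This gives a local section, and the straight-line homotopy shows that $T_2\to Y_A$ is locally shrinkable. Hence so is the composite $T\to T_1\to T_2\to Y_A$. \qed

\section{Sheaves on $\ram_\GG^\cZ$ and $\broken_\GG$}

We keep the notation of the previous section. Our goal is the following.

\begin{theorem}\label{thm:Phi}
The functor
\[
\Phi:\shv(\cB;\cD)\to\Fun(\Lambda,\cD),\qquad\Phi(\cF)(A)=\Gamma(\cB^A,\cF)
\]
is an equivalence.
\end{theorem}

\subsection{The left adjoint}
Let $S$ be a space and $R:\Lambda^{\op}\to\shv(S)$ a diagram. It extends uniquely to a colimit-preserving functor $\Fun(\Lambda,\Kan)\to\shv(S)$. Tensoring with $\cD$ gives a functor
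\[
\Psi_R:\Fun(\Lambda,\cD)\to\shv(S;\cD),
\]
whose right adjoint sends $\cF$ to $B\mapsto\cF(R_B)$. The construction is functorial in $R$ and commutes with pullback in $S$. If $R_B=\un{\hom(B,A)}$, then $\Psi_R(E)=\un{E(A)}$. Here and below, $\hom$ is taken in $\Lambda$.

Apply this to the diagram $B\mapsto P_B$, pulled back to each space over $\cB$. We obtain a functor
\[
\Psi:\Fun(\Lambda,\cD)\to\shv(\cB;\cD).
\]
Its right adjoint is the limit of the right adjoints over the \v{C}ech nerve of $Y\to\cB$. This limit sends $\cF$ to $A\mapsto\varprojlim\Gamma(\GG^\bullet\times P_A,\cF)=\Gamma(\cB^A,\cF)$. So $\Psi$ is left adjoint to $\Phi$.

\begin{remark}[The unit]\label{rem:unit}
A map $S\to\cB^A$ determines a section of $P_A$ over $S$. By the Yoneda lemma this is a map of diagrams
\[
\kappa:\un{\hom(B,A)}\to P_B|_S,\qquad B\in\Lambda.
\]
It induces a map $\un{E(A)}\to(\Psi E)|_S$, and hence a map
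\[
u_S:E(A)\to\Gamma(S,\Psi E).
\]
By functoriality in $R$, the map $u_S$ is the unit $E(A)\to\Gamma(\cB^A,\Psi E)$ followed by restriction to $S$. For $S=Y_A$, the map $\kappa$ sends the class of $k$ to the section $d\mapsto[d,k]$.
\end{remark}

\subsection{The functor $\Phi$ is conservative}

\begin{prop}\label{prop:conservative}
A map of sheaves $\alpha$ on $\cB$ is an equivalence if $\Phi(\alpha)$ is.
\end{prop}

\begin{proof}
Call an open subset of $Y$ {\em good} if $\alpha$ induces an equivalence on sections over it. The empty set is good, and each $Y_J$ is good by Theorem~\ref{thm:box}. By \v{C}ech descent, the union of a family of good sets is good provided that all finite intersections of its members are good. The sets $Y_B$ cover $\cB$, so it suffices to fix an arc system $B$ and show that every open subset of $Y_B$ is good.

Let $a$ be a subdivision that contains the endpoints of the arcs of $\wt B$. Call a box $J$ for $a$ {\em adapted} if
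\begin{enumerate}
\item $J_i$ is short whenever $[a_i,a_{i+1}]\subset\wt B$, and
\item in the unramified case, the indices of the long $J_i$ within any one gap of $\wt B$ are consecutive.
\end{enumerate}
The intersection of two adapted boxes is empty or is an adapted box.

Let $J$ be adapted. If no $J_i$ is long, then $Y_B\cap U_J$ is empty, because every clock in $Y$ has a fixed point. Otherwise $J$ is mixed, and we claim that $Y_B\cap U_J=Y_J$. Indeed $B\subset A(J)$, and a clock in $U_J$ has no fixed point in $A(J)$. This settles the ramified case. In the unramified case, (2) says that each gap of $B$ contains at most one gap of $A(J)$. So a clock in $U_J$ lies in $V_B$ if and only if it lies in $V_{A(J)}$. In all cases $Y_B\cap U_J$ is good.

Now consider the map
\[
\ell_a:Y_B\to(0,\infty]^m,\qquad d\mapsto(d(a_i,a_{i+1}))_{0\leq i<m},
\]
and let $O\subset(0,\infty]^m$ be open. Given $d\in\ell_a^{-1}(O)$, choose a box $J$ inside $O$ that contains $\ell_a(d)$, with $J_i$ long exactly when $d(a_i,a_{i+1})=\infty$. This box is adapted. For (2), note that the fixed point in a gap, if there is one, lies in one interval $[a_i,a_{i+1}]$ or in two adjacent ones. So $\ell_a^{-1}(O)$ is a union of sets $Y_B\cap U_J$ with $J$ adapted, and is therefore good.

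Finally, let $a$ and $O$ vary. The sets $\ell_a^{-1}(O)$ are closed under finite intersections, since any two subdivisions have a common refinement and lengths are additive. They form a basis of $Y_B$, since $Y_B$ has the topology of pointwise convergence. Hence every open subset of $Y_B$ is good.
\end{proof}

\subsection{A degeneration of $Y_A$}
Fix an arc system $A$. We now contract $Y_A$ to a point in such a way that the orbits change only at the last instant.

\begin{construction}
Choose a set $Z\subset S^1$ with exactly one point in each gap of $A$. Let $f(x)$ be the Euclidean distance from $x$ to $\wt Z$. For $t\in I$ and $a<b$, put
\[
\nu_t(a,b)=(1-t)\int_a^b\frac{dx}{f(x)+t}\in[0,\infty].
\]
This is continuous in $(t,a,b)$; at the points where it is infinite, use Fatou's lemma. It is finite for $t>0$ and zero for $t=1$. The function $d_A:=\nu_0$ is a clock with fixed set $Z$, so $d_A\in Y_A$. Let $\psi$ be its flow.

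Each orbit of $\psi$ contains exactly one arc of $\wt A$. Choose an interior point $c$ of each arc, periodically. For $0<t\leq1$, define $h_t\in\GG_\para$ to fix $\wt Z$ pointwise and to satisfy
\[
h_t(\psi_u(c))=\psi_{tu}(c)\qquad(u\in\RR)
\]
for each $c$. Then $h_t$ depends continuously on $t$, and $h_1=\id$. Each $h_t$ maps every arc of $\wt A$ into itself. As $t\to0$, it converges to the constant $c$, uniformly on compact subsets of the orbit of $c$.

For $d\in Y_A$, define clocks $H_t(d)$ by $H_0(d)=d_A$ and
\[
H_t(d)(a,b)=d(h_t(a),h_t(b))+\nu_t(a,b)\qquad(0<t\leq1).
\]
\end{construction}

\begin{lemma}\label{lem:H}
This defines a continuous map $H:Y_A\times I\to Y_A$ with $H_1=\id$. For $t>0$ we have $Z(H_t(d))=h_t^{-1}(Z(d))$.
\end{lemma}

\begin{proof}
The formula for the fixed set holds because $\nu_t$ is finite. Since $h_t$ maps each arc into itself, we have $h_t^{-1}d\in Y_A$. The clock $H_t(d)$ has the same fixed set, so it too lies in $Y_A$.

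As $Y_A$ is a subspace of $X$, it remains to show that $H_t(d)(a,b)$ is continuous in $(d,t)$ for fixed $a<b$. For $t>0$ this follows from Lemma~\ref{lem:clocks}(1). Consider a point $(d_0,0)$. If $[a,b]$ meets $\wt Z$, then $H_t(d)(a,b)\geq\nu_t(a,b)$, which tends to $\infty=d_A(a,b)$.

Otherwise $[a,b]$ lies in the $\psi$-orbit of some $c$. Let $\delta>0$. The point $c$ is not fixed by $d_0$, so there is an $\epsilon>0$ with $d(c-\epsilon,c+\epsilon)<\delta$ for all $d$ near $d_0$. For small $t>0$, both $h_t(a)$ and $h_t(b)$ lie within $\epsilon$ of $c$. Thus
\[
0\leq H_t(d)(a,b)-\nu_t(a,b)<\delta
\]
for all $(d,t)$ near $(d_0,0)$, and continuity follows.
\end{proof}

Recall that a sheaf on $Y_A\times\Sigma$ is an arrow of sheaves on $Y_A$. Let $R_B$ be the sheaf given by the arrow $\kappa:\un{\hom(B,A)}\to P_B|_{Y_A}$. It receives a map from the constant sheaf $\un{\hom(B,A)}$, which is an isomorphism over $Y_A\times\{0\}$.

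\begin{lemma}\label{lem:orbits}
\begin{enumerate}
\item The map $\kappa:\hom(B,A)\to(P_B)_{d_A}$ is a bijection.
\item There is an isomorphism $H^*P_B\cong(\id\times e)^*R_B$ of sheaves of sets on $Y_A\times I$. It is natural in $B$ and compatible with the maps from $\un{\hom(B,A)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map is obtained by applying $\pi_0$ to an inclusion of subspaces of $\GG$. The smaller one consists of the $g$ with $g(B)\subset A$, and the larger one of the $g$ with $g(B)\cap Z=\emptyset$. In the unramified case we further require that $g(B)$ meet every arc, respectively every orbit. The maps $g\mapsto h_tg$ preserve both subspaces. For small $t$ they carry any given compact subset of the larger into the smaller. So the inclusion is a bijection on $\pi_0$.

(2) Let $j$ be the inclusion of $Y_A\times(0,1]$. By Lemma~\ref{lem:H}, for $t>0$ we have $(H_t(d),g)\in W_B$ if and only if $(d,h_tg)\in W_B$. So $g\mapsto h_tg$ defines an isomorphism
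\[
j^*H^*P_B\cong\pr^*P_B
\]
over $Y_A\times(0,1]$. It is natural in $B$, since morphisms act by right multiplication. If $k$ represents a morphism $B\to A$, the isomorphism sends $[H_t(d),k]$ to $[d,h_tk]$. This equals $[d,k]$, by way of the path $h_uk$ for $t\leq u\leq1$. So the isomorphism is compatible with $\kappa$.

We thus get a map to $H^*P_B$ from the pushout, in sheaves of sets, of
\[
\un{\hom(B,A)}\longleftarrow j_!\,\un{\hom(B,A)}\longrightarrow j_!\,\pr^*P_B.
\]
It is bijective on stalks: at $t>0$ by construction, and at $t=0$ by (1). The same pushout maps isomorphically to $(\id\times e)^*R_B$, by the definition of $R_B$.
\end{proof}

\begin{prop}\label{prop:unit}
For every $E:\Lambda\to\cD$, the unit $E\to\Phi\Psi E$ is an equivalence.
\end{prop}

\begin{proof}
Fix $A$, and regard $Y_A\times I$ as a space over $\cB^A$ by means of $H$. By Lemma~\ref{lem:orbits}(2), the map $\un{E(A)}\to H^*\Psi E$ is the pullback along $\id\times e$ of a map $\un{E(A)}\to\Psi_RE$ of sheaves on $Y_A\times\Sigma$. The latter is an equivalence over $Y_A\times\{0\}$. Applying Lemma~\ref{lem:sierpinski} to its source and target, we see that the second arrow in
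\[
E(A)\longrightarrow\Gamma(Y_A\times I,\un{E(A)})\longrightarrow\Gamma(Y_A\times I,H^*\Psi E)
\]
is an equivalence. So is the first, by Lemma~\ref{lem:shrinkable}(1), because $H$ shows that $Y_A$ is contractible. Hence the composite $u_{Y_A\times I}$ is an equivalence.

Since $H_1=\id$, the space $Y_A$ is a retract of $Y_A\times I$ over $\cB^A$. So $u_{Y_A}$ is a retract of $u_{Y_A\times I}$, and is also an equivalence. By Remark~\ref{rem:unit}, $u_{Y_A}$ is the unit at $A$ followed by the restriction $\Gamma(\cB^A,\Psi E)\to\Gamma(Y_A,\Psi E)$. That restriction is an equivalence by Theorem~\ref{thm:box} and Example~\ref{ex:YA}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:Phi}, \ref{thm:general} and~\ref{thm:cyclic}}

\begin{proof}[Proof of Theorem~\ref{thm:Phi}]
The unit is invertible by Proposition~\ref{prop:unit}. By a triangle identity, $\Phi$ carries the counit to an equivalence. So the counit is invertible by Proposition~\ref{prop:conservative}.
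\end{proof}

\begin{cor}\label{cor:stalks}
For every $\cF\in\shv(\cB;\cD)$, restriction to the point $[d_A,1]$ is an equivalence from $\Gamma(\cB^A,\cF)$ to the stalk of $\cF$ at $d_A$.
\end{cor}

\begin{proof}
We may assume $\cF=\Psi E$. The composite of the unit with this restriction is the map $u_{\{d_A\}}$ of Remark~\ref{rem:unit}. It is an equivalence by Lemma~\ref{lem:orbits}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The two equivalences follow from Theorem~\ref{thm:Phi} and Proposition~\ref{prop:duality}. It remains to compare them along $r:\broken_\GG\to\ram_\GG^\cZ$.

The space $W_A$ of the unramified case maps continuously and equivariantly to the space $W_A$ of the ramified case. This gives maps $(\broken_\GG)^A\to(\ram_\GG^\cZ)^A$ over $r$, natural in $A\in\Delta_\GG^{\surj}$. Pulling back sections, we obtain a natural transformation
\[
\Phi(\cF)|_{\Delta_\GG^{\surj}}\longrightarrow\Phi(r^*\cF).
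\]
At $A$ it commutes with restriction to the point $[d_A,1]$. So it is an equivalence by Corollary~\ref{cor:stalks}. The assertion about $\ram_\para$ follows from Proposition~\ref{prop:presentation} and Example~\ref{ex:standard}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Take $\GG=\GG_{\cyc}$ and let $\cZ$ be the class of non-empty finite sets. Then apply Theorem~\ref{thm:general}, Proposition~\ref{prop:presentation} and Example~\ref{ex:standard}.
\end{proof}

\begin{remark}
Presentability of $\cD$ is what makes pullback of sheaves available. For an arbitrary $\infty$-category $\cD$ with small limits, one can instead define a sheaf on $\cB$ to be a limit-preserving functor $\shv(\cB;\Kan)^{\op}\to\cD$. With that definition, Theorem~\ref{thm:general} holds for all such $\cD$. This follows from the case of $\Kan$ and the universal property of presheaves. In particular it applies to cosheaves, and to sheaves of presentable $\infty$-categories.
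\end{remark}

\section{Sharpness}

\subsection{The range of fixed sets}

\begin{prop}\label{prop:sharp}
The only open substacks of $\ram_\GG^\cZ$ are the empty one and the whole stack. If one adjoins $\emptyset$ or $S^1$ (or both) to $\cZ$, then the category of sheaves of sets on $[X_\cZ/\GG]$ is no longer equivalent to $\Fun(\Delta_\GG^{\op},\Set)$.
\end{prop}

\begin{proof}
Open substacks correspond to subobjects of the terminal sheaf of sets. There is a morphism from any object of $\Delta_\GG$ to any other, so the terminal object of $\Fun(\Delta_\GG^{\op},\Set)$ has just two subobjects. With Theorem~\ref{thm:general}, this proves the first assertion.

The conditions $Z(d)=\emptyset$ and $Z(d)\neq S^1$ are invariant. They are also open: the first says that $d(0,1)<\infty$, and the second that some interval has finite length. After $\cZ$ is enlarged, one of them defines a non-empty proper open substack.
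\end{proof}

\subsection{Proof of Theorem~\ref{thm:nogo}}
By a {\em Lie groupoid with corners} we mean a groupoid $\cG_1\rightrightarrows\cG_0$ of manifolds with corners, with smooth structure maps, whose source and target maps $s,t$ are locally diffeomorphic to projections $\RR^k\times U\to U$. The components are finite-dimensional, but their dimensions need not be bounded. Let $M\subset\cG_0$ be an invariant subspace, and let $\cY$ be the stack presented by the restriction of $\cG$ to $M$. A sheaf of sets on $\cY$ is an \'etale space over $M$ with an action of the restricted groupoid.

\begin{lemma}\label{lem:endos}
For $x\in M$, every natural endomorphism of the stalk functor $\shv(\cY;\Set)\to\Set$ at $x$ is invertible.
\end{lemma}

\begin{proof}
Let $N=s^{-1}(x)$, which is a manifold without boundary. For $V\subset\cG_0$, put $N_V=N\cap t^{-1}(V)$. Thus $N_{\{x\}}$ is the isotropy group. We first show that
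\begin{equation}\label{eqn:isotropy}
\pi_0(N_{\{x\}})\longrightarrow\varprojlim_V\pi_0(N_V)
\end{equation}
is a bijection, where $V$ runs over the open neighborhoods of $x$.

The maps $s$ and $t$ preserve the depth of corners, and the points of a given depth form an ordinary Lie groupoid. In a Lie groupoid the restriction of $t$ to a source fiber has constant rank, being a principal bundle over the orbit \cite[Theorem~5.4]{mm}. Let $r$ be the rank of $t|_N$.

Near the unit $1_x$, identify $s$ with a projection $\RR^k\times U\to U$ in such a way that the units are $\{0\}\times U$. Choose a small ball $Q$ around $0$ in an $r$-dimensional subspace of $\RR^k$ on which the derivative of $t$ at $1_x$ is injective. Choose a small submanifold with corners $T\subset U$ through $x$ whose tangent space is complementary to the image of that subspace. Write $\beta(b,y)$ for the arrow with coordinates $(b,y)\in Q\times T$. The map $t\circ\beta$ respects the boundary faces and has invertible derivative at $(0,x)$. So it identifies $Q\times T$ with an open neighborhood $V$ of $x$. Shrinking $Q$ and $T$ gives a basis of such neighborhoods.

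The map $(b,g)\mapsto\beta(b,t(g))\,g$ is a homeomorphism $Q\times N_T\to N_V$. It shows that the image of the derivative of $t:N_V\to Q\times T$ contains the $r$ directions tangent to $Q$. Since the rank is $r$, the $T$-component of $t$ is locally constant. Hence each component of $N_V$ is $Q$ times a component of $N_T$, and the latter lies over a single point $y\in T$. A component that meets $N_{V'}$ for all smaller $V'$ must have $y=x$. The components with $y=x$ correspond to the components of $N_{\{x\}}$, for every choice of $Q$ and $T$. This proves that \eqref{eqn:isotropy} is a bijection.

Now let $P_V$ be the space of components of the fibers of $s:t^{-1}(V\cap M)\to M$. As in Construction~\ref{con:PA}, it is a sheaf of sets on $\cY$. Its stalk at $x$ is $\pi_0(N_V)$. A section $\xi$ of a sheaf $\cF$ over $V\cap M$ defines a map
\[
P_V\to\cF,\qquad[g]\mapsto g^{-1}\xi(t(g)),
\]
which sends $[1_x]$ to $\xi(x)$. Let $\eta$ be an endomorphism of the stalk functor. By naturality, the elements $\eta([1_x])\in\pi_0(N_V)$ are compatible as $V$ shrinks. By \eqref{eqn:isotropy}, they are all represented by one element $g$ of the isotropy group. By naturality again, $\eta(\xi(x))=g^{-1}\xi(x)$ for every germ $\xi$. So $\eta$ is invertible.
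\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
By Proposition~\ref{prop:duality}, it suffices to rule out an equivalence $\shv(\cY;\Set)\simeq\Fun(\Delta_{\cyc},\Set)$. Suppose one is given. Each stalk functor $p$ preserves colimits and finite limits. It is therefore a filtered colimit of evaluation functors: $p(E)=\varinjlim_\alpha E(A_\alpha)$ for some filtered diagram $(A_\alpha)$ in $\Delta_{\cyc}$.

Let $O$ be an arc system with one arc. The sets $\hom(A_\alpha,O)$ are finite and non-empty, so their cofiltered limit is non-empty. An element of it gives a natural transformation $p\to\ev_O$. Any morphism $O\to A_\alpha$ gives a natural transformation $\ev_O\to p$. The composite $p\to p$ is invertible by Lemma~\ref{lem:endos}, so $p$ is a retract of $\ev_O$.

Consequently a map in $\Fun(\Delta_{\cyc},\Set)$ that is bijective at $O$ is bijective on every stalk, and hence is an isomorphism. But $\hom(O,A)$ has one element for each arc of $A$. So the map $\hom(O,-)\to\ast$ is bijective at $O$ and is not an isomorphism. This is a contradiction.
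\end{proof}

\end{document}
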